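\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
\newcommand{\sX}{\mathscr X}
\newcommand{\sV}{\mathscr V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{f_{\rm app}}
\newcommand{\fl}{f_{\rm lay}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Derivation of Parker's equation and cosmic-ray MHD]{Quantitative derivation of Parker's transport equation and cosmic-ray magnetohydrodynamics from relativistic kinetic theory}
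\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study relativistic charged particles that gyrate and scatter elastically in the local rest frame of a compressible magnetized plasma, and that exchange momentum and energy with it. We prove that, in the diffusive scaling and in three dimensions, this system converges to Parker's cosmic-ray transport equation coupled to magnetohydrodynamics through the cosmic-ray pressure. The result applies to global finite-energy weak solutions, which we construct in a generalized class. It holds as long as the limit stays smooth, for limits of arbitrary size, for anisotropic initial distributions, and for both the dissipative and the ideal limiting system. For isotropic data, the spectrum and the fluid variables converge at second order in the ratio of the flow speed to the speed of light. Every isotropic spectrum is a local equilibrium, so no Maxwellian is available for a relative entropy. We use instead an energy--Casimir functional, evaluated on the sum of the kinetic error and a power-law equilibrium.
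\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-scale behavior of relativistic charged particles, such as cosmic rays, in a magnetized compressible plasma. Magnetic irregularities carried by the plasma deflect the particles so often that their distribution becomes almost isotropic. Parker \cite{Par} proposed in 1965 a convection--diffusion equation for the resulting spectrum. It is the basic model for the solar modulation of cosmic rays. Coupled to the fluid equations through the cosmic-ray pressure, it also underlies the nonlinear theory of shock acceleration \cite{DV,MD}.

At the kinetic level, the particles have a density $f(t,x,p)\ge0$ on $\T^3\times\R^3$. We write $E=\sqrt{1+|p|^2}$ for their energy and $v=p/E$ for their velocity in units of the speed of light. For $\beta\in\R^3$ set $e_\beta(p):=E-\beta\cdot p$. If $|\beta|<1$, let $\Gamma_\beta:=(1-|\beta|^2)^{-1/2}$. In a frame moving with velocity $\beta$, a particle has energy $\Gamma_\beta e_\beta$ and momentum
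\[
\Lambda_\beta p:=p+\Big(\frac{\Gamma_\beta^2}{\Gamma_\beta+1}\,\beta\cdot p-\Gamma_\beta E\Big)\beta .
\]
Scattering at rate $\nu$ randomizes the direction of this momentum. Together with the Lorentz force of a magnetic field $B$ and of the electric field $-\beta\times B$, this gives the operator
\begin{gather*}
L_{\beta,B}f:=\nu_\beta(\Pi_\beta f-f)-\big((v-\beta)\times B\big)\cdot\nabla_pf,\\
\Pi_\beta f(p):=\int_{SO(3)}f(p^O)\,dO,\qquad p^O:=\Lambda_{-\beta}O\Lambda_\beta p,\qquad \nu_\beta:=\nu(\Gamma_\beta e_\beta)\frac{\Gamma_\beta e_\beta}{E}.
\end{gather*}
Here $dO$ is the normalized Haar measure, so $\Pi_0$ is the average over directions. We assume that
\begin{equation}\label{nu}
\nu\in C^\infty([1,\infty)),\qquad cE^{-1}\le\nu(E)\le C,\qquad |E^k\nu^{(k)}(E)|\le C_k\,\nu(E)\quad(k\ge1).
\end{equation}
This includes $\nu=E^{-s}$ with $0\le s\le1$, and so the Kolmogorov and Bohm scalings $s=1/3$ and $s=1$.

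The plasma is treated as a Newtonian fluid, whose rest frame is undefined if it moves faster than light. We therefore fix a smooth even function $0\le\chi\le1$ with $\chi(\beta)=1$ for $|\beta|\le1/4$ and $\chi(\beta)=0$ for $|\beta|\ge1/2$, and put $Q_{\beta,B}:=\chi(\beta)L_{\beta,B}$. This cutoff does not affect the limit.

Let $\e$ be the ratio of the flow speed to the speed of light. When the mean free path and the gyroradius are also of order $\e$, the system reads
\begin{equation}\label{main}
\begin{aligned}
&\pa_tf^\e+\frac1\e v\cdot\nabla_xf^\e=\frac1{\e^2}Q_{\e u^\e,B^\e}f^\e,\\
&\pa_t\rho^\e+\nabla\cdot(\rho^\e u^\e)=0,\\
&\pa_t(\rho^\e u^\e)+\nabla\cdot(\rho^\e u^\e\otimes u^\e)+\nabla(\rho^\e)^\gamma
=\mu\cA u^\e+\curl B^\e\times B^\e-\frac1\e\int_{\R^3}p\,Q_{\e u^\e,B^\e}f^\e\,dp,\\
&\pa_tB^\e=\curl(u^\e\times B^\e)+\mu\Delta B^\e,\qquad\nabla\cdot B^\e=0 .
\end{aligned}
\end{equation}
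Here $\gamma>3/2$, $\cA:=\Delta+\frac13\nabla\nabla\cdot$, and $\mu\in(0,1]$ may depend on $\e$.

Formal derivations of Parker's equation from kinetic models with scattering in a moving frame are classical \cite{GA,Ski,Web,EJM}. A related nonrelativistic model, in which particles scatter around their own mean velocity, was expanded formally in \cite{DLP} and solved globally in \cite{DLPS}.

For scatterers at rest, the diffusion approximation is well understood; see \cite{BSS}. For moving media, the closest rigorous results concern radiative transfer. Godillon-Lafitte and Goudon \cite{GG} treated diffusion limits with Doppler corrections, in a model coupled to a temperature equation and not to the motion of the fluid. Ducomet and Ne\v casov\'a \cite{DN} and Danchin and Ducomet \cite{DD} coupled radiation to compressible viscous flow. Their scattering operators do not depend on the fluid velocity, so compression does not change the energy of the particles.

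More is known when the particles relax to a Maxwellian through a Fokker--Planck operator. Mellet and Vasseur \cite{MV} used relative entropy for a compressible fluid in a hyperbolic scaling. In the diffusive scaling, with a two-dimensional incompressible fluid, Goudon, Jabin and Vasseur \cite{GJV} proved convergence by compactness. Choi and Jung \cite{CJ} obtained rates by comparison with a Maxwellian shifted by a velocity of order $\e$. These arguments rely on a free energy that selects one equilibrium profile. In \eqref{main}, every function of $e_{\e u^\e}$ is a local equilibrium. The profile is itself an unknown of the limit, it varies with $x$, and it need not be monotone in $|p|$.

To our knowledge, the limit from \eqref{main} to Parker's equation with back-reaction on the fluid has not been justified, even for smooth solutions without a magnetic field. We prove it here, with rates, for weak solutions and limiting flows of arbitrary size.

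\subsection{Formal diffusion limit}
Insert $f^\e=F+\e f_1+\cdots$ into \eqref{main}. At order $\e^{-2}$, $F$ must be radial in $p$. At order $\e^{-1}$ one finds
\begin{equation}\label{f1}
f_1=-E\,u\cdot\nabla_pF-v\cdot\big(\nu I+E^{-1}[B]_\times\big)^{-1}\nabla_xF,
\end{equation}
where $[B]_\times\xi:=B\times\xi$. The first term is the Compton--Getting anisotropy. The solvability condition at the next order is Parker's equation, and the force on the fluid tends to a pressure gradient. If $\mu\to\mu_0\in[0,1]$, the limiting system is
\begin{equation}\label{lim}
\begin{aligned}
&\pa_tF+u\cdot\nabla_xF-\frac13(\nabla\cdot u)\,p\cdot\nabla_pF=\nabla_x\cdot(K\nabla_xF),\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla(\rho^\gamma+P_c)=\mu_0\cA u+\curl B\times B,\\
&\pa_tB=\curl(u\times B)+\mu_0\Delta B,\qquad\nabla\cdot B=0,
\end{aligned}
\end{equation}
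where
\[
P_c:=\frac13\int_{\R^3}p\cdot v\,F\,dp,\qquad K:=\frac{|v|^2}3\big(\nu I+E^{-1}[B]_\times\big)^{-1}.
\]
The symmetric part of $K$ describes diffusion along and across the field, and its antisymmetric part describes drifts. The expansion is carried out in Lemma \ref{lem:app}.

\subsection{Main result}
We write $U=(\rho,u,B)$ and $\nabla=\nabla_x$, and $\iint$ denotes integration over $\T^3\times\R^3$. Let $\mathcal S_T$ be the space of smooth maps from $[0,T]\times\T^3$ to the Schwartz class in $p$. A \emph{regular solution} of \eqref{lim} is one for which $U$ is smooth on $[0,T]\times\T^3$, $\rho>0$, and $F\in\mathcal S_T$ is radial in $p$. Such solutions exist locally in time for all smooth data; see Appendix \ref{app:lim}.

We measure the errors by
\[
\sN[k]:=\iint\frac{E\,k^2}{E^{-6}+|k|},\qquad
\sE[U^\e|U]:=\int_{\T^3}\Big(\frac12\rho^\e|u^\e-u|^2+W(\rho^\e|\rho)+\frac12|B^\e-B|^2\Big)dx,
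\]
where $(\gamma-1)W(r|\rho):=r^\gamma-\rho^\gamma-\gamma\rho^{\gamma-1}(r-\rho)$. By the Cauchy--Schwarz inequality and the monotonicity of the integrand in $|k|$,
\begin{equation}\label{N}
\sN[k]\le\|Ek\|_{L^1}\le C\big(\sN[k]^{1/2}+\sN[k]\big),\qquad \sN[k_1+k_2]\le4\sN[k_1]+4\sN[k_2].
\end{equation}

An \emph{initial anisotropy} is a function $h\in C^1(\T^3\times\R^3)$ with $\Pi_0h=0$ and
$\|h\|_*:=\sup E^{10}(|h|+|\nabla_{x,p}h|)<\infty$. It generates the initial layer
\begin{equation}\label{layer}
\fl(t,x,p):=e^{-\nu\tau}h\big(x,\exp(\tau E^{-1}[B(0,x)]_\times)\,p\big),\qquad\tau:=t/\e^2 .
\end{equation}

The operator $Q$ is nonlinear in the fluid velocity, which has no compactness in time on the vacuum set. Our solution concept therefore allows a Young measure there. It also allows a pressure defect, as in \cite{FGSW,AFN}. For Lipschitz $\zeta$, the integral $\int\zeta\,Qf\,dp$ always means $\int f\,Q^*\zeta\,dp$.

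\begin{definition}\label{def}
We call $(f^\e,U^\e)$ a \emph{dissipative weak solution} of \eqref{main} on $[0,T]$ with data $(f_0^\e,U_0^\e)$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $0\le f^\e\in L^\infty$, $Ef^\e\in L^\infty_tL^1_{x,p}$, $0\le\rho^\e\in L^\infty_tL^\gamma_x$, $\sqrt{\rho^\e}u^\e,B^\e\in L^\infty_tL^2_x$, and $u^\e,B^\e\in L^2_tH^1_x$.
\item There is a bounded measurable family $\pi(t)$ of nonnegative measures on $\T^3$. There is also a measurable family $Y_{t,x}$ of probability measures on $\R^3$, and we write $\langle\zeta(a)\rangle:=\int\zeta(a)\,dY_{t,x}(a)$. It satisfies $\langle a\rangle=u^\e$, and $\sigma:=\langle|a-u^\e|^2\rangle^{1/2}$ vanishes a.e.\ on $\{\rho^\e>0\}$. The functions $\sigma$ and $\langle\zeta(a)\rangle$, for $\zeta\in C^1_c(\R^3)$, belong to $L^2_tH^1_x$.
\item System \eqref{main} and its initial conditions hold in the sense of distributions, with $(\rho^\e)^\gamma+\pi$ in place of $(\rho^\e)^\gamma$ and $\langle Q_{\e a,B^\e}\rangle$ in place of $Q_{\e u^\e,B^\e}$.
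\item The energy $\mathscr F:=\iint Ef^\e+\int\big(\frac12\rho^\e|u^\e|^2+\frac{(\rho^\e)^\gamma}{\gamma-1}+\frac12|B^\e|^2\big)dx$ satisfies, for a.e.\ $t$,
\[
\mathscr F(t)+\frac{\pi(t)(\T^3)}{\gamma-1}+\mu\int_0^t\!\!\int_{\T^3}\Big(|\nabla u^\e|^2+\tfrac13|\nabla\cdot u^\e|^2+|\nabla B^\e|^2+|\nabla\sigma|^2\Big)dx\,ds\le\mathscr F(0)<\infty .
\]
\end{enumerate}
\end{definition}

Ordinary finite-energy weak solutions are the case $\pi=0$, $Y=\delta_{u^\e}$. In Appendix \ref{app:weak} we prove that dissipative weak solutions exist globally for large data.

\begin{theorem}\label{thm}
Let $(F,U)$ be a regular solution of \eqref{lim} on $[0,T]$ with $\mu_0\in[0,1]$, and let $M>0$. There are $\e_0,c_0,C>0$ with the following property. Let $0<\e\le\e_0$ and $0<\mu\le1$, and let $h$ be an initial anisotropy with $\|h\|_*\le M$. Let $(f^\e,U^\e)$ be any dissipative weak solution of \eqref{main} such that
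\begin{equation}\label{small}
\delta:=\sN\big[f^\e_0-F(0)-\e f_1(0)-h\big]+\sE[U_0^\e|U(0)]+\e^4+\e^2\|h\|_*^2+|\mu-\mu_0|^2\le c_0\,\e^{1/2}\mu^{3/2}.
\end{equation}
Then
\begin{equation}\label{est}
\esssup_{0\le t\le T}\Big(\sN[f^\e-F-\e f_1-\fl]+\sE[U^\e|U]\Big)+\mu\int_0^T\|\nabla(u^\e-u,B^\e-B)\|_{L^2}^2\,dt\le C\delta .
\end{equation}
Consequently, the quantity
\[
{\rm Err}:=\|E(\Pi_0f^\e-F)\|_{L^\infty_tL^1_{x,p}}+\|(\rho^\e-\rho,\ \rho^\e u^\e-\rho u)\|_{L^\infty_tL^1_x}+\|B^\e-B\|_{L^\infty_tL^2_x}
\]
is at most $C\sqrt\delta$. In particular, if $U^\e_0=U(0)$, the following hold for all sufficiently small $\e$.
\begin{enumerate}[label=(\alph*)]
\item Let $f_0^\e=F(0)+h$ and $\mu=\mu_0>0$. Then ${\rm Err}\le C\e$, and for a.e.\ $t$,
\[
\|E(f^\e-F)(t)\|_{L^1}\le C\e+C(1+t/\e^2)^{-3}.
\]
\item Let $f_0^\e=F(0)$. Assume either $\mu=\mu_0>0$, or $\mu_0=0$ and $\mu=\e^2$. Then ${\rm Err}\le C\e^2$, and for a.e.\ $t$,
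\[
\|E(f^\e-F-\e f_1)(t)\|_{L^1}\le C\e^2+C\e(1+t/\e^2)^{-3}.
\]
\end{enumerate}
The constants depend only on $\nu$, $\chi$, $\gamma$, $T$, $M$ and the limiting solution.
\end{theorem}

\begin{remark}
No $\e$-independent bound is assumed on $\|f^\e\|_{L^\infty}$, on higher moments, or on $\rho^\e$ from above or below. By (b), the order $\e$ for $f^\e-F$ is exact at almost every time at which $f_1\ne0$. Without a magnetic field, that is, for $B^\e=B=0$, the proof shows that the factor $\e^{1/2}$ in \eqref{small} can be dropped. For fixed $\mu$, convergence of the data in the energy norms is then sufficient, with no rate.
\end{remark}

\begin{remark}
The theorem does not cover shocks in the limit. The scattering rate is prescribed and the scatterers move with the plasma, so self-excited waves and Alfv\'enic streaming are outside the model.
\end{remark}

\begin{remark}
The main point is the choice of the functional. Let $\fa$ be an approximate solution, and let $\Theta\ge2|\fa|$ be a power-law equilibrium. As with the Maxwellian in \cite{CJ}, we center $\Theta$ at a velocity of order $\e$. The function $g=\Theta+f^\e-\fa$ is positive and solves the kinetic equation up to a source. We apply to $g$ the energy--Casimir functional \cite{HMRW} of $\Theta$. Its Casimir part is dissipated whatever $u^\e$ and $B^\e$ are, and its energy part cancels the singular force on the fluid. The spectrum $F$ enters only through the source, so its shape plays no role.
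\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} studies the scattering operator and constructs $\fa$. Section \ref{sec:rel} derives the relative entropy inequality, and Section \ref{sec:proof} proves Theorem \ref{thm}. The appendices establish existence for \eqref{main} and \eqref{lim}.

\section{Preliminaries}\label{sec:pre}

\subsection{Properties of the scattering operator}
For $G\in C^1(\R^3)$ set $\|G\|_\sharp:=\sup_pE^6(|G|+E|\nabla_pG|)$.

\begin{lemma}\label{lem:Q}
Let $|\beta|,|\beta'|\le1/2$, $B\in\R^3$ and $\|G\|_\sharp<\infty$.
\begin{enumerate}[label=(\roman*)]
\item The maps $p\mapsto p^O$ preserve $e_\beta$ and the measure $\nu_\beta\,dp$, and $\Pi_\beta$ is the orthogonal projection in $L^2(\nu_\beta\,dp)$ onto functions of $e_\beta$. Moreover, $E/3\le E(p^O)\le3E$ and $c/E\le\nu_\beta\le C$.
\item If $G$ is a function of $e_\beta$, then $L_{\beta,B}G=0$. For general $G$, we have $\int\zeta(e_\beta)L_{\beta,B}G\,dp=0$ for all measurable $\zeta$ of at most linear growth. Also $L_{\beta,B}^*e_\beta=0$.
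\item We have
\[
|L_{\beta,B}G|\le C(1+|B|)\|G\|_\sharp E^{-6},\qquad
|L_{\beta,B}G-L_{\beta',B}G|\le C(1+|B|)|\beta-\beta'|\,\|G\|_\sharp E^{-6}.
\]
The same bounds hold for $Q$ and all $\beta,\beta'\in\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p'=\Lambda_\beta p$. Then $E(p')=\Gamma_\beta e_\beta(p)$, and the Lorentz invariance of $dp/E$ gives $\nu_\beta\,dp=\nu(E(p'))\,dp'$. In the variable $p'$, the map $p\mapsto p^O$ is a rotation. Together with $E/2\le e_\beta\le3E/2$ and \eqref{nu}, this proves (i).

Since $v-\beta=\nabla_pe_\beta$, the field $(v-\beta)\times B$ is divergence free in $p$ and tangent to the level sets of $e_\beta$. With (i), this gives (ii), first for smooth $\zeta$ and then by approximation.

For (iii), note that $|\pa_\beta p^O|\le CE$, and that $|\pa_\beta\nu_\beta|\le C$ by \eqref{nu}. Differentiate in $\beta$ and use (i).
\end{proof}

\subsection{Construction of an approximate solution}
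From now on, $(F,U)$ and $h$ are as in Theorem \ref{thm}, and $\e\le1$ is so small that $\e|u|\le1/4$. Set
\[
\cT:=\pa_t+\frac1\e v\cdot\nabla_x,\qquad\ell(t):=\frac{\|h\|_*}{\e}\Big(1+\frac t{\e^2}\Big)^{-2}.
\]
Then
\begin{equation}\label{ell}
\e\ell\le M,\qquad\int_0^T\ell\,dt\le\e\|h\|_*,\qquad\int_0^T\ell^2\,dt\le M^2 .
\end{equation}
We use a Hilbert expansion with an initial layer, as is usual for diffusion limits \cite{BSS}.

\begin{lemma}\label{lem:app}
There are $f_2,f_3\in\mathcal S_T$, independent of $\e$, such that
\[
\fa:=F+\e f_1+\e^2f_2+\e^3f_3+\fl,\qquad r:=\cT\fa-\e^{-2}Q_{\e u,B}\fa
\]
satisfy, at every $(t,x)$,
\begin{gather}
|r|\le C(\e^2+\ell)E^{-6},\qquad\Big|\frac1\e\int p\,Q_{\e u,B}\fa\,dp-\nabla P_c\Big|\le C(\e^2+\ell),\label{res}\\
\|\fa-F\circ\Lambda_{\e u}\|_\sharp\le C\e(1+\ell),\qquad\|\fl\|_\sharp\le C\|h\|_*(1+\tau)^{-3}.\label{size}
\end{gather}
\end{lemma}

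\begin{proof}
\textbf{Step 1 (The hierarchy).} Taylor's formula gives $Q_{\e u,B}=\sum_{j=0}^3\e^jQ^j+O(\e^4)$ on $\mathcal S_T$. The operator $Q_{\beta,B}$ is invariant under $(\beta,p)\mapsto(-\beta,-p)$. Hence $Q^j$ preserves parity in $p$ for even $j$ and reverses it for odd $j$. If $\Pi_0k=0$, then
\[
e^{sQ^0}k(p)=e^{-\nu s}k\big(\exp(sE^{-1}[B]_\times)p\big).
\]
Derivatives of this expression cost only powers of $s$ and $E$, and $1/\nu\le CE$. So $-\int_0^\infty e^{sQ^0}ds$ inverts $Q^0$ on $\{k\in\mathcal S_T:\Pi_0k=0\}$ and preserves parity. We have $Q^0F=0$, and we solve
\begin{align}
Q^0f_1&=v\cdot\nabla F-Q^1F,\label{h1}\\
Q^0f_2&=\pa_tF+v\cdot\nabla f_1-Q^1f_1-Q^2F,\label{h2}\\
Q^0f_3&=\pa_tf_1+v\cdot\nabla f_2-Q^1f_2-Q^2f_1-Q^3F.\label{h3}
\end{align}
The function $F\circ\Lambda_{\e u}=F-\e Eu\cdot\nabla_pF+O(\e^2)$ depends on $p$ only through $e_{\e u}$, so $Q_{\e u,B}$ annihilates it. This gives $Q^1F=Q^0(Eu\cdot\nabla_pF)$. For a vector $\xi$ depending on $p$ only through $E$, we have $Q^0(v\cdot\xi)=-v\cdot(\nu\xi+E^{-1}B\times\xi)$. Hence the odd function \eqref{f1} solves \eqref{h1}.

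\textbf{Step 2 (Solvability).} From \eqref{f1},
\[
\Pi_0(v\cdot\nabla f_1)=-\tfrac13\nabla\cdot(u\;p\cdot\nabla_pF)-\nabla\cdot(K\nabla F).
\]
For $\zeta\in C_c^\infty(\R)$, take the coefficient of $\e^2$ in the identity $\int\zeta(e_{\e u})Q_{\e u,B}(F+\e f_1)\,dp=0$. By \eqref{h1},
\[
\int\zeta(E)(Q^1f_1+Q^2F)\,dp=\int\zeta'(E)(u\cdot p)(v\cdot\nabla F)\,dp=-\int\zeta(E)\,u\cdot\nabla_p(p\cdot\nabla F)\,dp .
\]
Therefore $\Pi_0(Q^1f_1+Q^2F)=-u\cdot\nabla F-\frac13u\cdot\nabla(p\cdot\nabla_pF)$. The angular average of the right-hand side of \eqref{h2} is thus
\[
\pa_tF+u\cdot\nabla F-\tfrac13(\nabla\cdot u)\,p\cdot\nabla_pF-\nabla\cdot(K\nabla F)=0 .
\]
So \eqref{h2} has an even solution $f_2$. The right-hand side of \eqref{h3} is then odd, and $f_3$ exists as well.

The residual of $f_{\rm b}:=\fa-\fl$ is $O(\e^2)$ in $\mathcal S_T$. Consequently,
\[
\e^{-1}Q_{\e u,B}f_{\rm b}=v\cdot\nabla F+\e(\pa_tF+v\cdot\nabla f_1)+O(\e^2).
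\]
The first moment in $p$ of $v\cdot\nabla F$ is $\nabla P_c$. The term of order $\e$ is even, so its first moment vanishes.

\textbf{Step 3 (The layer).} Differentiating \eqref{layer} and using \eqref{nu}, we get
\[
|\fl|+E|\nabla_p\fl|+|\nabla_x\fl|\le C\|h\|_*E^{-9}(1+\nu\tau)e^{-\nu\tau}\le C\|h\|_*E^{-6}(1+\tau)^{-3}.
\]
This gives \eqref{size}, and also $\e^{-1}|\int p\,Q_{\e u,B}\fl\,dp|\le C\ell$. Since $\e^2\pa_t\fl=Q_{0,B(0)}\fl$, the residual of $\fl$ is
\[
\e^{-1}v\cdot\nabla\fl-\e^{-2}(Q_{\e u,B}-Q_{0,B(0)})\fl .
\]
By Lemma \ref{lem:Q}(iii) and $|B(t)-B(0)|\le C\e^2\tau$, it is bounded by $C(\e^{-1}+\tau)(1+\tau)^{-3}\|h\|_*E^{-6}\le C\ell E^{-6}$. This proves \eqref{res}.
\end{proof}

\section{Relative entropy inequality for the diffusion limit}\label{sec:rel}

Write $\bar e:=e_{\e u}$. By \eqref{ell} and \eqref{size}, we can fix $A\ge1$, independent of $\e$, so that $\Theta:=A\bar e^{-6}\ge2|\fa|$. Define
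\[
G:=\Theta-\fa,\qquad g:=f^\e+G\ge\Theta/2,\qquad\Phi(s):=-\tfrac65A^{1/6}s^{5/6}.
\]
The function $\Phi$ is convex and $\Phi'(\Theta)=-\bar e$. Our relative entropy is
\[
\sH:=\int_{\T^3}H\,dx,\qquad H:=\int_{\R^3}\eta\,dp,\qquad\eta:=\Phi(g)-\Phi(\Theta)+\bar e\,(g-\Theta).
\]
We also put $\varphi:=\Phi'(g)+\bar e$.

\begin{lemma}\label{lem:eta}
We have $c\,\sN[f^\e-\fa]\le\sH\le C\sN[f^\e-\fa]$, and
\[
|\Phi'(g)|\le CE,\qquad\int|\varphi|E^{-6}\,dp\le C\sqrt H,\qquad E\,\big|g-\Theta-6\Theta\varphi/\bar e\big|\le C\eta .
\]
\end{lemma}

\begin{proof}
Let $y:=(f^\e-\fa)/\Theta\ge-1/2$, so that $g=\Theta(1+y)$. Then
\[
\eta=\bar e\,\Theta\big[y-\tfrac65\big((1+y)^{5/6}-1\big)\big],\qquad\varphi=\bar e\,\big[1-(1+y)^{-1/6}\big].
\]
For $y\ge-1/2$, the first bracket is comparable to $y^2/(1+|y|)$. The second is bounded in absolute value by $C|y|/(1+|y|)$. Moreover, $|y-6(1-(1+y)^{-1/6})|\le Cy^2/(1+|y|)$. The claims follow, using the Cauchy--Schwarz inequality and $E^{-5}\in L^1(\R^3)$ for the integral bound.
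\end{proof}

For $|\beta|\le1/2$, define the Casimir dissipation
\[
D_\beta:=\frac{\chi(\beta)}{2\e^2}\int_{\R^3}\int_{SO(3)}\nu_\beta\,\big(\Phi'(g)-\Phi'(g^O)\big)(g-g^O)\,dO\,dp\ge0,\qquad g^O(p):=g(p^O),
\]
and let $D_\beta:=0$ otherwise. Set $w:=u^\e-u$, $b:=B^\e-B$, $\psi_\beta:=\Phi'(g)+e_\beta$, and
\[
\sX:=\sH+\sE[U^\e|U]+\frac{\pi(\T^3)}{\gamma-1},\qquad\sV:=\|\nabla w\|_{L^2}^2+\|\nabla b\|_{L^2}^2+\|\nabla\sigma\|_{L^2}^2 .
\]
The value $\sX(0)$ is computed from the data, with $\pi(0)=0$.

\begin{proposition}\label{prop}
For a.e.\ $t\in[0,T]$,
\[
\sX(t)+\int_0^t\Big(\int_{\T^3}\langle D_{\e a}\rangle\,dx+\mu\sV\Big)ds\le\sX(0)+\int_0^t(I+II+III+IV)\,ds,
\]
where, with $\Xi:=\mu\cA u+\curl B\times B-\nabla P_c$,
\begin{align*}
I&:=-\frac1{\e^2}\int_{\T^3}\Big\langle\int\psi_{\e a}\,(Q_{\e a,B^\e}-Q_{\e u,B})G\,dp\Big\rangle dx,\\
II&:=\iint\big(g-\Theta-6\Theta\varphi/\bar e\big)\,\cT\bar e,\\
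III&:=-\iint\varphi\,r+\int_{\T^3}w\cdot\Big(\nabla P_c-\frac1\e\int p\,Q_{\e u,B}\fa\,dp\Big)dx,\\
IV&:=\int_{\T^3}\Big((b\otimes b-\rho^\e w\otimes w):\nabla u-\big(\tfrac12|b|^2+(\gamma-1)W(\rho^\e|\rho)\big)\nabla\cdot u\Big)dx-\int_{\T^3}\nabla\cdot u\,d\pi\\
&\qquad+\int_{\T^3}\Big(\big(1-\tfrac{\rho^\e}\rho\big)w\cdot\Xi+w\cdot(\curl B\times b)+(\mu-\mu_0)\big(\tfrac{\rho^\e}\rho w\cdot\cA u+b\cdot\Delta B\big)\Big)dx .
\end{align*}
\end{proposition}

\begin{proof}
Time derivatives below are understood in integrated form. Let $\mathcal F(a):=-\e^{-1}\int p\,Q_{\e a,B^\e}f^\e\,dp$, so that the force on the fluid is $\langle\mathcal F(a)\rangle$. By interpolation, $\int f^\e dp\in L^\infty_tL^{4/3}_x$. Hence $|B^\e|f^\e$ and $|B^\e|g$ are integrable. Test functions that are Lipschitz in $p$ are therefore admissible in the kinetic equation, by truncation and dominated convergence.

\textbf{Step 1 (Kinetic part).} Since $Q_{\e u,B}\Theta=0$ and $\cT\Theta=-6\Theta\,\cT\bar e/\bar e$, we have
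\begin{equation}\label{geq}
\cT g=\frac1{\e^2}\langle Q_{\e a,B^\e}\rangle g+R,\qquad R:=-\frac1{\e^2}\big\langle(Q_{\e a,B^\e}-Q_{\e u,B})G\big\rangle-\frac{6\Theta}{\bar e}\cT\bar e-r .
\end{equation}
For fixed $\e$, we have $|R|\le C_\e(1+|B^\e|)E^{-6}$. The transport field in \eqref{geq} is divergence free in $(x,p)$, and it belongs to $L^1_tW^{1,1}_{\rm loc}$ by Definition \ref{def}(i)--(ii). Bounded solutions of such equations with locally integrable sources satisfy the chain rule \cite{DL}. We apply it to $\Phi(g)$, which is allowed because $g$ is locally bounded away from zero.

Test the resulting equation with a cutoff $\zeta_N(p)=\zeta(p/N)$. The term containing $\nabla\zeta_N$ is at most
\[
C_\e\|B^\e\|_{L^6}\|\nabla\zeta_N\|_{L^6}\|g\|_{L^1}^{5/6},
\]
which tends to zero in $L^1(0,T)$ because $\|\nabla\zeta_N\|_{L^6}=CN^{-1/2}$. The other terms converge since $|\Phi'(g)|\le CE$ and $|\Phi(g)|\le CEg$. Symmetrizing the scattering term by Lemma \ref{lem:Q}(i), we obtain
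\[
\frac d{dt}\iint\Phi(g)=-\int\langle D_{\e a}\rangle\,dx+\iint\Phi'(g)R .
\]
Next, test \eqref{geq} with $\bar e=e_{\e a}+\e(a-u)\cdot p$. By Lemma \ref{lem:Q}(ii),
\[
\frac d{dt}\iint\bar e\,g=\iint(g\,\cT\bar e+\bar eR)+\frac1\e\int\Big\langle(a-u)\cdot\int p\,Q_{\e a,B^\e}g\,dp\Big\rangle dx .
\]
We also have $\frac d{dt}\iint(\Phi(\Theta)+\bar e\Theta)=\iint\Theta\,\cT\bar e$. We combine the three identities, using
\[
Q_{\e a,B^\e}g=Q_{\e a,B^\e}f^\e+(Q_{\e a,B^\e}-Q_{\e u,B})G-Q_{\e u,B}\fa,\qquad\psi_{\e a}=\varphi-\e(a-u)\cdot p .
\]
The result is
\begin{equation}\label{kin}
\frac d{dt}\sH+\int\langle D_{\e a}\rangle\,dx=I+II+III-\int\Big(\big\langle(a-u)\cdot\mathcal F(a)\big\rangle+w\cdot\nabla P_c\Big)dx .
\end{equation}

\textbf{Step 2 (Fluid part).} Testing the kinetic equation with $E$ gives $\frac d{dt}\iint Ef^\e=-\int\langle a\cdot\mathcal F(a)\rangle\,dx$. Definition \ref{def}(iv) is therefore an energy inequality for the fluid, with work term $\langle a\cdot\mathcal F(a)\rangle$.

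As in \cite{FJN}, we test the momentum equation with $-u$ and the continuity equation with $\frac12|u|^2-\frac\gamma{\gamma-1}\rho^{\gamma-1}$. We test the induction equation with $-B$. Adding these identities to the energy inequality and using the limiting continuity equation, we find that $\frac d{dt}(\sX-\sH)+\mu\sV$ is at most
\begin{align*}
&-\int\rho^\e w\cdot\Big(\pa_tu+u^\e\cdot\nabla u+\frac{\nabla\rho^\gamma}\rho\Big)dx-(\gamma-1)\int W(\rho^\e|\rho)\nabla\cdot u\,dx-\int\nabla\cdot u\,d\pi\\
&+\int\Big(\mu w\cdot\cA u+b\cdot(\mu\Delta B-\pa_tB)-u\cdot(\curl B^\e\times B^\e)-\curl B\cdot(u^\e\times B^\e)+\big\langle(a-u)\cdot\mathcal F(a)\big\rangle\Big)dx .
\end{align*}
We insert the equations for $u$ and $B$. The magnetic terms simplify by the identity
\begin{align*}
&-\int\Big(b\cdot\curl(u\times B)+u\cdot(\curl B^\e\times B^\e)+\curl B\cdot(u^\e\times B^\e)\Big)dx\\
&\qquad=\int\Big(w\cdot(\curl B\times B^\e)-u\cdot(\curl b\times b)\Big)dx,
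\end{align*}
together with $\curl b\times b=\nabla\cdot(b\otimes b)-\frac12\nabla|b|^2$. This gives
\[
\frac d{dt}(\sX-\sH)+\mu\sV\le IV+\int\Big(\big\langle(a-u)\cdot\mathcal F(a)\big\rangle+w\cdot\nabla P_c\Big)dx .
\]
The last integral cancels when we add \eqref{kin}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Only the term $I$ is singular in $\e$. We first estimate its integrand pointwise.

\begin{lemma}\label{lem:key}
For a.e.\ $(t,x)$ and every $a\in\R^3$,
\[
\frac1{\e^2}\Big|\int\psi_{\e a}(Q_{\e a,B^\e}-Q_{\e u,B})G\,dp\Big|\le D_{\e a}+C|a-u|^2+C(1+\ell^2)(H+|b|^2)+C\e^{-1/3}\big(|a-u||b|\big)^{5/3}.
\]
\end{lemma}

\begin{proof}
Put $\beta:=\e a$ and $d:=|a-u|$. Split $G=G_0+G_1$, where
\[
G_0:=\Theta-F\circ\Lambda_{\e u},\qquad G_1:=F\circ\Lambda_{\e u}-\fa .
\]
Then $G_0$ is a function of $\bar e$ with $\|G_0\|_\sharp\le C$, while $\|G_1\|_\sharp\le C\e(1+\ell)$. Since $Q_{\e u,B}G_0=0$, we have $(Q_{\beta,B^\e}-Q_{\e u,B})G=S_1+S_2$ with
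\[
S_1:=Q_{\beta,B^\e}G_0+(Q_{\beta,B^\e}-Q_{\beta,B})G_1,\qquad S_2:=(Q_{\beta,B}-Q_{\e u,B})G_1 .
\]

\textbf{Step 1 (The term $S_2$).} Lemma \ref{lem:Q}(iii) gives $|S_2|\le C\e^2(1+\ell)\,d\,E^{-6}$. Also $|\psi_\beta|\le|\varphi|+\e\,d\,E$. By Lemma \ref{lem:eta} and \eqref{ell},
\[
\frac1{\e^2}\Big|\int\psi_\beta S_2\,dp\Big|\le C(1+\ell)\,d\,(\sqrt H+\e d)\le Cd^2+C(1+\ell^2)H .
\]

\textbf{Step 2 (Size and orthogonality of $S_1$).} We may assume $|\beta|\le1/2$, since otherwise $S_1=0$. The vector $\nabla_pG_0$ is parallel to $v-\e u$, so
\[
L_{\beta,B^\e}G_0=(L_{\beta,B}-L_{\e u,B})G_0-\big((\e u-\beta)\times b\big)\cdot\nabla_pG_0 .
\]
Moreover, $(L_{\beta,B^\e}-L_{\beta,B})G_1=-((v-\beta)\times b)\cdot\nabla_pG_1$. Hence
\begin{equation}\label{S1}
|S_1|\le C\e\chi(\beta)\big(d+(1+\ell)|b|+d|b|\big)E^{-6}.
\end{equation}
By Lemma \ref{lem:Q}(ii), $S_1$ is orthogonal to functions of $e_\beta$. We may therefore replace $\psi_\beta$ by
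\[
\psi^\perp:=\psi_\beta-\Pi_\beta\psi_\beta=\Phi'(g)-\Pi_\beta\Phi'(g).
\]

\textbf{Step 3 (Use of the dissipation).} Both $g$ and $g^O$ are at least $cE^{-6}$, so $\Phi''\le CE^7$ between these values. Thus
\[
|\Phi'(g)-\Phi'(g^O)|^2\le CE^7\big(\Phi'(g)-\Phi'(g^O)\big)(g-g^O).
\]
Jensen's inequality now gives $\chi(\beta)\int\nu_\beta E^{-7}|\psi^\perp|^2dp\le C\e^2D_\beta$. We also have $\int\nu_\beta^{-1}E^{-5}dp\le C$ and $|\psi^\perp|\le CE$. It follows that
\[
J:=\frac{\chi(\beta)}\e\int|\psi^\perp|E^{-6}\,dp\le C\min\{D_\beta^{1/2},\e^{-1}\}.
\]
In particular, $J\le C\e^{-1/5}D_\beta^{2/5}$. By \eqref{S1},
\[
\frac1{\e^2}\Big|\int\psi_\beta S_1\,dp\Big|\le C\big(d+(1+\ell)|b|\big)D_\beta^{1/2}+C\e^{-1/5}\,d\,|b|\,D_\beta^{2/5}.
\]
Young's inequality, with exponents $(2,2)$ and $(5/3,5/2)$, completes the proof.
\end{proof}

\subsection{Estimates of the error terms}
Let $z:=\langle|a-u|^2\rangle^{1/2}=(|w|^2+\sigma^2)^{1/2}$. Jensen's and H\"older's inequalities give
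\[
\int\langle|a-u|^{5/3}\rangle|b|^{5/3}dx\le\|z\|_{L^6}^{5/3}\|b\|_{L^6}^{1/3}\|b\|_{L^2}^{4/3}\le C\sX^{2/3}\big(\|z\|_{L^6}^2+\|b\|_{L^6}^2\big).
\]
By Lemma \ref{lem:key},
\[
I\le\int\langle D_{\e a}\rangle\,dx+C\|z\|_{L^2}^2+C(1+\ell^2)\sX+C\e^{-1/3}\sX^{2/3}\big(\|z\|_{L^6}^2+\|b\|_{L^6}^2\big).
\]
The last term is absent if $b=0$.

Since $\cT\bar e=-(\e\pa_tu+v\cdot\nabla u)\cdot p$ is bounded by $CE$, Lemma \ref{lem:eta} gives $|II|\le C\sH$.

For the remaining terms, recall that $W(\rho^\e|\rho)\ge c|\rho^\e-\rho|^2$ if $\rho^\e\le2\rho$, and $W(\rho^\e|\rho)\ge c\rho^\e$ otherwise. Hence the set $V(t):=\{\rho^\e<\rho/2\}$ has measure at most $C\sX$, and
\[
\int\rho^\e dx\le C(1+\sX),\qquad\int|\rho^\e-\rho||w|\,dx\le C\sX+C\|z\|_{L^2}^2 .
\]
These bounds yield
\[
|IV|\le C\big(\sX+\|z\|_{L^2}^2+|\mu-\mu_0|^2\big).
\]
Splitting $\T^3$ into $V$ and its complement, we also get $\|w\|_{L^1}\le C\sX^{1/2}(1+\|z\|_{L^2})$. By \eqref{res} and Lemma \ref{lem:eta},
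\[
|III|\le C(\e^2+\ell)\big(\sH^{1/2}+\|w\|_{L^1}\big)\le C(\e^2+\ell)\sX^{1/2}+C(1+\ell^2)\sX+\|z\|_{L^2}^2 .
\]

Proposition \ref{prop} now shows that, for a.e.\ $t$,
\begin{equation}\label{X}
\sX(t)+\mu\int_0^t\sV\,ds\le X(t):=\sX(0)+C|\mu-\mu_0|^2+C\int_0^t\Big((1+\ell^2)\sX+(\e^2+\ell)\sX^{1/2}+\mathscr R\Big)ds,
\end{equation}
where
\[
\mathscr R:=\|z\|_{L^2}^2+\e^{-1/3}\sX^{2/3}\big(\|z\|_{L^6}^2+\|b\|_{L^6}^2\big).
\]
For fixed $\e$ and $\mu$, the integrand belongs to $L^1(0,T)$. So $X$ is continuous and nondecreasing.

\subsection{Closing the inequality}
Outside $V$ we have $\sigma=0$ and $z^2\le C\rho^\e|w|^2$. Therefore
\[
\|z\|_{L^2}^2\le C\sX+|V|^{2/3}\|z\|_{L^6}^2\le C\sX+C\sX^{2/3}\|z\|_{L^6}^2 .
\]
The Sobolev inequality gives $\|z\|_{L^6}^2+\|b\|_{L^6}^2\le C(\|z\|_{L^2}^2+\sX+\sV)$.

Suppose that $\sX\le c_1\e^{1/2}\mu^{3/2}$ at some time, with $c_1$ small. The last two inequalities then imply $\|z\|_{L^6}^2+\|b\|_{L^6}^2\le C(\sX+\sV)$, and so
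\begin{equation}\label{R}
\mathscr R\le C\sX+Cc_1^{2/3}\mu\sV .
\end{equation}

By Lemma \ref{lem:eta}, \eqref{N} and $\sN[\e^2f_2+\e^3f_3]\le C\e^4$, we have $X(0)\le C\delta$. If $c_0$ is small compared with $c_1$, the time
\[
t_*:=\sup\{t\le T:X(t)\le c_1\e^{1/2}\mu^{3/2}\}
\]
is therefore positive. On $[0,t_*]$ we insert \eqref{R} into the definition of $X$, and use $\sX\le X$ and $\mu\int_0^t\sV\,ds\le X(t)$. This gives
\[
X(t)\le C\delta+C\int_0^t(1+\ell^2)X\,ds+CX(t)^{1/2}\int_0^T(\e^2+\ell)\,ds+Cc_1^{2/3}X(t).
\]
Fix $c_1$ so that the last term is at most $X(t)/2$. By \eqref{ell}, we have $\int_0^T(\e^2+\ell)\,ds\le C\sqrt\delta$ and $\int_0^T(1+\ell^2)\,ds\le C$. Young's inequality and Gr\"onwall's lemma yield $X\le C\delta$ on $[0,t_*]$.

Choose $c_0$ with $Cc_0\le c_1/2$. Then \eqref{small} and the continuity of $X$ force $t_*=T$. Estimate \eqref{est} follows from \eqref{X}, Lemma \ref{lem:eta} and \eqref{N}.

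\subsection{Convergence rates}
We may assume $\delta\le1$. Then \eqref{N} and \eqref{est} give
\[
\|E(f^\e-F-\e f_1-\fl)\|_{L^\infty_tL^1}\le C\sqrt\delta .
\]
The operator $\Pi_0$ is a contraction in $L^1(E\,dp)$ and annihilates $f_1$ and $\fl$. The fluid terms in ${\rm Err}$ are bounded by $C(\sE^{1/2}+\sE)$. Hence ${\rm Err}\le C\sqrt\delta$.

In case (a), $\sN[\e f_1(0)]\le C\e^2$, so $\delta\le C\e^2$. In case (b), we choose $h=-\e f_1(0)$. Then $\|h\|_*\le C\e$ and $\delta\le C\e^4$. The right-hand side of \eqref{small} is of order $\e^{1/2}$ if $\mu=\mu_0>0$, and of order $\e^{7/2}$ if $\mu=\e^2$. So \eqref{small} holds for small $\e$ in each case. The stated bounds on $f^\e$ follow from \eqref{size}. This proves Theorem \ref{thm}.\qed

\appendix

\section{Existence of dissipative weak solutions}\label{app:weak}

Here $\e$ and $\mu$ are fixed, and we drop the superscript $\e$.

\begin{proposition}
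Let $0\le f_0\in L^\infty$ with $E^2f_0\in L^1$. Let $0\le\rho_0\in L^\gamma$ with $\rho_0\not\equiv0$, and let $\sqrt{\rho_0}u_0,B_0\in L^2$ with $\nabla\cdot B_0=0$. Then \eqref{main} has a dissipative weak solution on $[0,T]$ for every $T>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Approximation).} Let $X_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$. Choose smooth data with $\rho_{0,n}>0$, $u_{0,n},B_{0,n}\in X_n$, $\nabla\cdot B_{0,n}=0$, and $f_{0,n}$ compactly supported with $0\le f_{0,n}\le\|f_0\|_{L^\infty}$. We require $(E^2f_{0,n},\rho_{0,n},\sqrt{\rho_{0,n}}u_{0,n},B_{0,n})$ to converge to the corresponding data in $L^1\times L^\gamma\times L^2\times L^2$.

We project the momentum and induction equations onto $X_n$ and solve the other two equations exactly. For a given $u_n\in C_tX_n$, the equations for $\rho_n$, $B_n$ and then $f_n$ are linear. The last one is solved by characteristics and Duhamel's formula, and $0\le f_n\le\|f_0\|_{L^\infty}$. Their solutions depend continuously on $u_n$, so Schauder's theorem gives a local solution of the projected system.

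This solution satisfies Definition \ref{def}(iv) with equality and with $\pi=\sigma=0$. Since the mass is positive and $\rho_n$ is bounded in $L^\gamma$, we have $\|u_n\|_{L^2}\le C(\|\nabla u_n\|_{L^2}+\|\rho_nu_n\|_{L^1})$. So all norms in Definition \ref{def}(i) are bounded uniformly in $n$. For fixed $n$, we get $\nabla\cdot u_n\in L^2_tL^\infty_x$. Thus $\rho_n$ stays bounded away from zero, and the solution extends to $[0,T]$.

Let $m_n:=\iint E^2f_n$. By Lemma \ref{lem:Q}(i) and the interpolation inequality $\|\int Ef_n\,dp\|_{L^{5/4}}\le Cm_n^{4/5}$,
\[
m_n'\le C_\e\big(m_n+\|B_n\|_{L^5}m_n^{4/5}\big).
\]
Hence $m_n$ is bounded on $[0,T]$, uniformly in $n$.

\textbf{Step 2 (Fluid terms).} Pass to a weakly convergent subsequence such that $u_n$ generates a Young measure $Y$. The equations give equicontinuity in time against trigonometric polynomials. Since $\gamma>3/2$, the spaces $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$ embed compactly in $H^{-1}$. Therefore
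\[
\rho_n\to\rho\ \text{ and }\ \rho_nu_n\to\rho u\quad\text{in }L^2_tH^{-1}_x,\qquad B_n\to B\quad\text{in }L^2_tL^5_x .
\]
The quadratic terms thus converge in distributions, and expanding the square gives $\int_0^T\!\!\int\rho_n|u_n-u|^2\,dx\,dt\to0$. By convexity, $\rho_n^\gamma\rightharpoonup\rho^\gamma+\pi$ with $\pi\ge0$.

Put $z_{n,k}:=\min\{|u_n-u|,k\}$. Then $z_{n,k}^2\rightharpoonup\sigma_k^2:=\langle\min\{|a-u|,k\}^2\rangle$ in $L^2_tH^1_x$. It follows that $\int_0^T\!\!\int\rho\sigma_k^2=\lim\int_0^T\!\!\int\rho_nz_{n,k}^2=0$, so $\sigma=0$ a.e.\ on $\{\rho>0\}$. The functional $q\mapsto\int|\nabla\sqrt q|^2$ is convex and lower semicontinuous. Applying it to $z_{n,k}^2$ and letting $k\to\infty$, we get
\[
\int_0^t\big(\|\nabla u\|_{L^2}^2+\|\nabla\sigma\|_{L^2}^2\big)ds\le\liminf_n\int_0^t\|\nabla u_n\|_{L^2}^2\,ds .
\]
After averaging the energy identity in time, this yields Definition \ref{def}(iv). For $\zeta\in C_c^1$, the function $\langle\zeta(a)\rangle$ is the weak limit of $\zeta(u_n)$ in $L^2_tH^1_x$.

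\textbf{Step 3 (Scattering terms).} Locally in $p$, we have $\cT f_n=k_n+\nabla_p\cdot k_n'$ with $f_n,k_n,k_n'$ bounded in $L^2$. By the averaging lemma \cite{DL2,Rei}, the averages $\int f_n\zeta\,dp$ with $\zeta\in C_c^\infty$ converge strongly in $L^2_{\rm loc}$. The bound on $m_n$ upgrades this to convergence in $L^2_tL^{6/5}_x$, uniformly over any locally equicontinuous family of functions with $|\zeta|\le CE$.

Let $\zeta(p)$ be a test function or a component of $p$. Then $Q^*_{\beta,B}\zeta=q_0(\beta,p)+B\cdot q_1(\beta,p)$, where $\{q_i(\beta,\cdot)\}_{\beta\in\R^3}$ are such families. In $\int f_nQ^*_{\e u_n,B_n}\zeta\,dp$ we may therefore replace first $f_n$ by $f$, and then $B_n$ by $B$, with errors tending to zero in $L^1_{t,x}$. The remaining expression is a dominated continuous function of $u_n$. It converges weakly to $\langle\int fQ^*_{\e a,B}\zeta\,dp\rangle$, which proves Definition \ref{def}(iii).
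\end{proof}

\section{Local existence for the limiting system}\label{app:lim}

\begin{proposition}
Let $\mu_0\in[0,1]$. Let $U_0$ be smooth with $\rho_0>0$ and $\nabla\cdot B_0=0$, and let $F_0\in C^\infty(\T^3;\mathcal S(\R^3))$ be radial in $p$. Then \eqref{lim} has a regular solution with these data on some interval $[0,T]$.
\end{proposition}

\begin{proof}
For given $P_c$, the equations for $U$ form a symmetrizable hyperbolic or hyperbolic--parabolic system. The standard $H^k$ energy method \cite{Maj,Kaw} applies to it with a source in $L^2_tH^k_x$, and the estimates involve only the $L^1_tH^k_x$ norm of the source. We show that the coupling with Parker's equation loses no derivative.

\textbf{Step 1 (Weighted estimates).} Let $\kappa:=|v|^2/\nu$ and $m\ge3$. Define
\[
\|F\|_k^2:=\sum_{|\alpha|+|\alpha'|\le k}\big\|E^{m+|\alpha'|}\pa_x^\alpha\pa_p^{\alpha'}F\big\|_{L^2}^2,\qquad
[F]_k^2:=\sum_{|\alpha|+|\alpha'|\le k}\big\|\sqrt\kappa\,E^{m+|\alpha'|}\nabla_x\pa_x^\alpha\pa_p^{\alpha'}F\big\|_{L^2}^2 .
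\]
Since $|v|\le C\sqrt\kappa$, we have
\begin{equation}\label{gain}
\|\nabla P_c\|_{H^k}\le C[F]_k,\qquad|p\cdot\nabla_pF|\le C\sqrt\kappa\,E|\nabla_pF| .
\end{equation}
We claim that, for every $k\ge0$,
\begin{equation}\label{Fk}
\frac d{dt}\|F\|_k^2+c[F]_k^2\le C\|F\|_k^2+C\big(1+\|U\|_{H^k}^2\big)\big(\|F\|_{k-1}^2+[F]_{k-1}^2\big).
\end{equation}
Here the constants depend on $k$, $m$ and $\|U\|_{H^{\max\{k-1,8\}}}$, and norms of index $-1$ are zero.

To prove this, write $K=\frac\kappa3(I+(E\nu)^{-1}[B]_\times)^{-1}$. For bounded $B$, \eqref{nu} gives $K\xi\cdot\xi\ge c\kappa|\xi|^2$. It also shows that $E^j|\nabla_p^jK|$ is bounded by $C\kappa$ for $j=0$, by $C(\sqrt\kappa+\kappa)$ for $j=1$, and by $C(1+\kappa)$ for $j\ge2$. The same bounds hold for the derivatives of $K$ in $B$. Differentiate the equation and take the weighted $L^2$ product.

In the commutators with the diffusion, we integrate by parts once in $x$ and absorb the top-order factor by $c[F]_k^2$. The exception is the region $|p|\le1$ when at least two $p$-derivatives fall on $K$. There we do not integrate by parts, since at most $k$ derivatives of $F$ occur.

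In the commutators with the transport terms, only the terms $(\pa_x^\alpha\nabla\cdot u)\,p\cdot\nabla_pF$ with $|\alpha|=k$ contain $k+1$ derivatives of $u$. For $k\ge8$, one integration by parts and \eqref{gain} bound their contribution by
\[
C\|u\|_{H^k}\big(\|F\|_3[F]_k+\|F\|_4\|F\|_k\big).
\]
In all other products, we put one factor in $L^\infty_x$ by the embedding $H^2\subset L^\infty$. This gives \eqref{Fk}.

\textbf{Step 2 (Iteration).} Given $U^n$ in a ball of $L^\infty_tH^8_x$, solve the linear Parker equation for $F^n$. Applying \eqref{Fk} successively for $k=0,\dots,8$, with $m=3$, bounds $\|F^n\|_8$ in $L^\infty_t$ and $[F^n]_8$ in $L^2_t$. By \eqref{gain}, $\|\nabla P_c^n\|_{L^1_tH^8}\le C\sqrt T$. For small $T$, the solution $U^{n+1}$ of the fluid system with this source stays in the same ball, with density bounded below.

The estimate with $k=0$ for differences, using the same integration by parts, gives
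\[
\big\|[F^n-F^{n-1}]_0\big\|_{L^2_t}\le C\|U^n-U^{n-1}\|_{L^\infty_tL^2_x}.
\]
The iteration therefore contracts in $L^\infty_tL^2_x$ with factor $C\sqrt T$, and it converges to a solution.

For $k\ge9$, both \eqref{Fk} and the fluid estimate are linear in the squared norms of order $k$, with integrable coefficients controlled at order $k-1$. By induction, the norms for all $k$ and $m$ stay finite on $[0,T]$. Time derivatives are recovered from the equations. Finally, $F$ is radial by uniqueness for the linear Parker equation.
\end{proof}

\end{document}
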